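\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\DeclareMathOperator{\Map}{Map}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{A short proof of the density of two-sided curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erlandsson, Gendulphe, Pasquinelli and Souto proved that, on a non-orientable surface, every measured lamination without one-sided closed leaves is a projective limit of two-sided curves. We give a short proof. It uses Birkhoff's ergodic theorem, the pigeonhole principle at two scales, and a surgery on three strands.
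\end{abstract}

\maketitle

\section{Introduction}

This note is about approximating measured laminations by simple closed curves. A reader used to orientable surfaces will expect no obstruction, since there the curves are dense in $\PML$. On a non-orientable surface, however, curves come in two kinds: the \emph{one-sided} ones reverse orientation and the \emph{two-sided} ones preserve it. Scharlemann \cite{Sch} showed that having a one-sided closed leaf is an open condition. Limits of two-sided curves therefore lie in the closed set
\[
\PML^+(S)=\{[\lambda]\in\PML(S) : \lambda\text{ has no one-sided closed leaf}\}.
\]
Erlandsson, Gendulphe, Pasquinelli and Souto proved that there is no other restriction \cite[Theorem 1.2]{EGPS}. Our purpose is to give a simpler proof of their theorem.

\begin{thm}\label{thm density}
If $S$ is a connected non-exceptional hyperbolic surface of finite type, orientable or not, then the two-sided curves form a dense subset of $\PML^+(S)$.
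\end{thm}

The \emph{exceptional} surfaces are the pair of pants and the non-orientable surfaces with $\chi=-1$. A few more lines give the dynamical form of the result \cite[Theorem 1.1]{EGPS}.

\begin{thm}\label{thm minimal}
For $S$ as above, the action of the mapping class group $\Map(S)$ on $\PML(S)$ has exactly one non-empty closed minimal invariant set, namely $\PML^+(S)$.
\end{thm}

The other orbit closure theorems of \cite{EGPS} are deduced from Theorem \ref{thm density} in Sections 6--8 of that paper. We do not repeat those deductions.

\subsection*{The argument}
Represent the lamination by a foliated neighborhood $N$ of a train track, and let $N_n$ be obtained by slitting $N$ for a distance $n$ from each cusp. One can think of $N_n$ as a train track of total length at most $Kn$. If there is no one-sided leaf, then every one-sided curve carried by $N_n$ is longer than $n$, because a reflection of an interval has a fixed point.

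We play these two bounds against each other. Let $m=2Kn$. A leaf segment longer than $2Km$ can be closed up in $N_m$, and this yields a curve. If the curve is one-sided then it is longer than $m$, so it passes three times through the same place of $N_n$. A surgery on these three strands gives a two-sided curve. Thus every leaf segment of length $5K^2n$ has a two-sided curve running alongside it in $N_n$.

Now take finitely many leaves which visit the branches of the track with distinct limiting frequencies. For large $n$, such segments of these leaves occupy disjoint parts of $N_n$. The resulting two-sided curves are then disjoint, and have almost the same frequencies as the leaves. By Birkhoff's theorem, combinations of such curves approximate the lamination.

\subsection*{Section-by-section summary}
Section \ref{sec prelim} recalls standard facts on train tracks and Dehn twists. Section \ref{sec slit} proves the two bounds, and Section \ref{sec finding} produces the two-sided curve. In Section \ref{sec multi} we approximate by two-sided multicurves, and in Section \ref{sec end} we deduce the two theorems.

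\subsection*{On the original proof}
We keep the plan of \cite{EGPS}: find disjoint two-sided curves for the different statistical behaviors of leaves, and then merge them with Dehn twists. In \cite{EGPS} the plan is carried out with uniform train tracks (Section 3 and the appendix there), two compactness lemmas, one of them a quantitative form of Scharlemann's theorem, a separation theorem for ergodic components (Section 4), and a classification of the one-vertex tracks carrying no two-sided curve (Section 5.1). None of these is used here, nor is the finiteness of the number of ergodic measures. Our Lemma \ref{lem three} is a variant of \cite[Proposition 5.1]{EGPS}, with a direct proof in place of the classification.

\subsection*{Other papers}
Theorem \ref{thm density} was conjectured by Gendulphe \cite{Gen}, who proved it in genus one. Khan \cite{Khan} obtained further cases independently of \cite{EGPS}. On orientable surfaces, closing up generic leaves goes back to Katok \cite{Katok}. The approximation of ergodic components by disjoint curves is due to Lenzhen and Masur \cite{LM}, and Bestvina, Chaika and Hensel \cite{BCH} have reproved it without Teichm\"uller theory.

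Our way of separating leaves is borrowed from the study of subshifts of linear complexity by Boshernitzan \cite{Bos} and by Cyr and Kra \cite{CK}, with $N_n$ in the role of a Rauzy graph. Fixed points of flips are the basic mechanism in the work of Nogueira \cite{Nog}. Parity arguments like the one in Lemma \ref{lem three} are familiar from the construction of two-sided closed transversals to flows; compare \cite{Gut}.

\section{Preliminaries}\label{sec prelim}

Throughout, $S$ is a connected hyperbolic surface of finite type, and measured laminations have compact support in its interior. A \emph{curve} is an essential simple closed curve, that is, one which does not bound a disk, a peripheral annulus or a M\"obius band. The last exclusion matters: the boundary of a M\"obius band preserves orientation, but it is not a two-sided curve. We write $\iota$ for the intersection number and $\ML^+(S)$ for the set of measured laminations without one-sided closed leaves.

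\subsection{Foliated neighborhoods}\label{sec nbhd}
For the following material see \cite{PH}, or \cite{Hat}, which includes non-orientable surfaces. A non-zero $\lambda\in\ML(S)$ is given by positive weights $\omega\in\BR^E$ on the set $E$ of branches of a train track $\tau$. We take $\tau$ trivalent, except for one bivalent switch on each circle component. Every complementary region has negative \emph{index}, the index being the Euler characteristic minus half the number of cusps.

Glue the Euclidean rectangles $R_e=[0,1]\times[0,\omega(e)]$, $e\in E$, along their vertical sides as the switches prescribe. The result is a closed neighborhood of $\tau$ with a cusp at each trivalent switch. Let $N$ be its \emph{interior}. The maximal vertical segments in $N$ are the \emph{ties} and the maximal horizontal ones are the \emph{leaves}. One leaf issues from each cusp. All other leaves are called \emph{regular}. They can be followed forever in both directions, possibly periodically, and they contain all but countably many points of each tie.

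A \emph{train path} is a path in $N$ transverse to the ties, parametrized so that its horizontal speed is $1$. Lengths always refer to this parameter. A closed train path $\alpha$ is a \emph{train loop}. We write $|\alpha|$ for its length, an integer, and $\omega_\alpha\in\BR^E$ for the vector counting its passages through the rectangles. We need three standard facts.

\begin{enumerate}
\item[(a)] Non-negative solutions of the switch equations determine measured laminations, and do so continuously. The vector $\omega$ gives $\lambda$. If the train loops $\alpha_j$ are disjoint curves and $a_j\ge0$, then $\sum a_j\omega_{\alpha_j}$ gives $\sum a_j\alpha_j$.
\item[(b)] Regular leaves straighten to leaves of $\lambda$. In particular, if $\lambda\in\ML^+(S)$ then no closed leaf of $N$ reverses orientation.
\item[(c)] An embedded train loop is either a curve or the boundary of a M\"obius band $M\subset N$. In the second case $M$ is an interval bundle over a circle, with fibers contained in ties, and its core is a train loop.
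\end{enumerate}

Let us recall the reason for (c). If an embedded train loop bounds a subsurface $M$, then the Poincar\'e--Hopf formula for the ties shows that $\chi(M)$ is the sum of the indices of the complementary regions in $M$. If $\chi(M)\ge0$, there are no such regions. Then $M\subset N$ and $\chi(M)=0$, so $M$ is a M\"obius band, and the ties cut it into compact intervals transverse to its boundary.

\subsection{Dehn twists}
Let $\gamma_1,\dots,\gamma_r$ be disjoint non-isotopic two-sided curves, let $D_{\gamma_i}$ be a Dehn twist along $\gamma_i$, and put $T=\prod D_{\gamma_i}^{n_i}$ with $n_i\in\BZ$. For every $\mu\in\ML(S)$ we have
\begin{equation}\label{eq twist}
\lim_{k\to\infty}\frac1k\,T^k(\mu)=\sum_i|n_i|\,\iota(\mu,\gamma_i)\,\gamma_i .
\end{equation}
If $S$ is orientable, this follows by applying to $T^k$ the inequalities of Ivanov \cite[Lemma 4.2]{Iva}. They give, for every curve $\beta$,
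\[
\Big|\iota(T(\mu),\beta)-\sum_i|n_i|\,\iota(\mu,\gamma_i)\,\iota(\gamma_i,\beta)\Big|
\le\iota(\mu,\beta)+2\sum_i\iota(\mu,\gamma_i)\,\iota(\gamma_i,\beta),
\]
first for curves $\mu$ and then, by density, for all $\mu$. If $S$ is non-orientable, pass to the orientation cover. There $\gamma_i$ has two lifts, each having intersection number $\iota(\mu,\gamma_i)$ with the preimage of $\mu$, and $D_{\gamma_i}$ lifts to a product of opposite twists along them. So \eqref{eq twist} in the cover gives \eqref{eq twist} in $S$.

\section{Slit train tracks}\label{sec slit}

In this section and the next two we fix a non-zero $\lambda\in\ML^+(S)$, together with $\omega$ and $N$ as in Section \ref{sec nbhd}. Let $K$ be the number of branches plus the number of cusps.

Given an integer $n\ge1$, remove from $N$ the first $n$ units of the leaf issuing from each cusp, endpoint included, or the whole leaf if it is shorter. The removed segments are the \emph{slits}, and the remaining open set is $N_n$. The sets $N_n$ decrease with $n$ and contain all regular leaves. An \emph{$n$-tie} is a maximal vertical segment in $N_n$.

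\begin{lem}\label{lem pigeon}
A train path or train loop in $N_n$ of length at least $2Kn+1$ crosses some $n$-tie at least three times.
\end{lem}

\begin{proof}
Each slit meets the central ties $\{\frac12\}\times(0,\omega(e))$ in at most $n$ points altogether. The central ties are therefore cut into at most $Kn$ pieces, each an $n$-tie. Our path crosses them at least $2Kn+1$ times.
\end{proof}

\begin{lem}\label{lem travel}
Suppose that two train paths $c,c':[-n,n]\to N_n$ cross the same $n$-tie in the same direction at time $0$. Then, for all $|t|\le n$, the points $c(t)$ and $c'(t)$ are joined by a vertical segment $I_t\subset N$ which depends continuously on $t$.
\end{lem}

\begin{proof}
The segment $I_0\subset N_n$ can be pushed along the two paths, forwards or backwards, until it meets a cusp. Suppose this happens at a time $t_0$ with $|t_0|\le n$. The leaf issuing from that cusp runs back between $c$ and $c'$. Its first $|t_0|$ units belong to a slit, so they meet neither path. The slit thus reaches $I_0$, contradicting $I_0\subset N_n$.
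\end{proof}

The next lemma is the only place where the assumption $\lambda\in\ML^+(S)$ enters.

\begin{lem}\label{lem long}
Every orientation reversing train loop in $N_n$ has length greater than $n$.
\end{lem}

\begin{proof}
Suppose that $\beta$ is such a loop, of length $\ell\le n$, and parametrize it periodically. Let $c$ be a regular leaf which at time $0$ crosses the $n$-tie of $\beta(0)$ in the same direction as $\beta$. By Lemma \ref{lem travel}, $c$ follows $\beta$ once during $[-\ell,0]$ and once more during $[0,\ell]$. The vertical segments $[c(t-\ell),c(t)]$, for $0\le t\le\ell$, therefore sweep out a possibly degenerate rectangle in $N$. Sliding along the leaves of this rectangle gives an isometry
\[
h:[c(-\ell),c(0)]\to[c(0),c(\ell)],\qquad h(c(-\ell))=c(0),
\]
between two segments of the tie through $\beta(0)$.

Going around $\beta$ preserves the horizontal direction and reverses orientation, so it reverses the vertical direction. Hence $h$ is a reflection, and it fixes the midpoint of $[c(-\ell),c(0)]$. The leaf through this midpoint is closed and reverses orientation. This contradicts (b).
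\end{proof}

\section{Finding a two-sided curve}\label{sec finding}

Call a subset of $N_n$ \emph{$n$-saturated} if it is open and is a union of $n$-ties. The goal of this section is the following statement.

\begin{prop}\label{prop key}
If an $n$-saturated set $U$ contains a segment of length $5K^2n$ of a regular leaf, then some train loop in $U$ is a two-sided curve.
\end{prop}

Note first that if a train loop in an $n$-saturated set $U$ bounds a M\"obius band $M$ as in (c), then $M\subset U$. Indeed, the slits start outside $M$ and miss $\partial M$, so they miss $M$. Each fiber of $M$ thus lies in an $n$-tie which meets $U$.

Here is the surgery mentioned in the introduction.

\begin{lem}\label{lem three}
Let $U$ be $n$-saturated and let $\beta\subset U$ be an embedded orientation reversing train loop. If $\beta$ crosses an $n$-tie $J$ at least three times, then some train loop in $U$ is a two-sided curve.
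\end{lem}

\begin{proof}
Orient $J$ and let $p_1<p_2<p_3$ be the three \emph{lowest} points of $\beta\cap J$. Take a thin box $B\subset U$ around $[p_1,p_3]$ which meets $\beta$ only in the three strands through these points. We may assume that the strands are horizontal.

Two of the three points, say $x$ and $y$, are crossed in the same direction, say from left to right. We choose them consecutive if possible. They cut $\beta$ into two arcs, and closing these up along $[x,y]$ gives two loops whose sum in $H_1(S;\BZ/2\BZ)$ is $\beta$. Since $\beta$ reverses orientation, one of the two loops preserves it. Let $A$ be the corresponding arc, and name the points so that $A$ runs from $x$ to $y$. There are two cases, shown in Figure \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.7,>=stealth]
\foreach \s in {0,5.5,11}{
  \draw[gray] (\s,-.4) rectangle (\s+2,2.4);
  \draw[gray,dashed] (\s+1,-.7)--(\s+1,2.7);}
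\draw[thick,->] (-.8,0) node[left]{$x=p_1$} -- (2.8,0);
\draw[thick,<-] (-.8,1) node[left]{$p_2$} -- (2.8,1);
\draw[thick,->] (-.8,2) node[left]{$y=p_3$} -- (2.8,2);
\draw[thick,->] (4.7,2)--(5.5,2)--(7.5,0)--(8.3,0);
\draw[thick,<-] (10.2,2)--(11,2)--(13,1)--(13.8,1);
\draw[thick,->] (10.2,1)--(11,1)--(13,0)--(13.8,0);
\end{tikzpicture}
\caption{The box $B$, with $J$ dashed, when $x=p_1$ and $y=p_3$. From left to right: the loop $\beta$, the loop $\alpha$ of Case 1, and the loop $\alpha$ of Case 2.}
\label{fig}
\end{figure}

\smallskip
\noindent\emph{Case 1: the interior of $A$ misses $[x,y]$.} Replace the first and the last half-strand of $A$ by the diagonal which crosses $B$ from the strand of $y$ to the strand of $x$. We get an embedded orientation preserving train loop $\alpha\subset U$, contained in $\beta$ except for the diagonal.

Suppose that $\alpha$ bounds a M\"obius band $M$, and count the points of $\beta$ on each closed fiber of $M$. As long as both ends of the fiber move along $\beta$, the count is constant, because $\beta$ is embedded and transverse to the ties. While one end runs through the diagonal, it passes from the strand of $y$ to that of $x$, and the other end keeps moving along $\beta$. So the counts just before and just after the diagonal differ. This happens exactly once as we go around the circle of fibers, which is absurd. By (c), $\alpha$ is a two-sided curve.

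\smallskip
\noindent\emph{Case 2: the interior of $A$ meets $[x,y]$.} Then $\{x,y\}=\{p_1,p_3\}$ and $A$ passes through $p_2$. By the choice of $x$ and $y$, it does so from right to left. Outside $B$, the arc $A$ therefore consists of one arc with both ends on the right side of $B$ and one with both ends on the left side. Join the two upper ends, and the two lower ends, by disjoint segments across $B$. We get an embedded train loop $\alpha\subset U$. It has the same mod $2$ homology class as $A\cup[x,y]$, so it preserves orientation. It crosses $B$ twice, in opposite directions, and these crossings are the two lowest points of $\alpha\cap J$.

Suppose that $\alpha$ bounds a M\"obius band $M$. Since $M\subset N_n$, the set $M\cap J$ is a disjoint union of fibers, and their endpoints are exactly the points of $\alpha\cap J$. So the two lowest points are the ends of one fiber. But $\partial M$ double covers the base circle, and hence runs in the same direction at both ends of a fiber. This is a contradiction, and again $\alpha$ is a two-sided curve.
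\end{proof}

\begin{proof}[Proof of Proposition \ref{prop key}]
Let $m=2Kn$. The set $V=U\cap N_m$ is $m$-saturated and contains the given leaf segment, whose length is $5K^2n\ge2Km+1$. By Lemma \ref{lem pigeon}, the segment crosses some $m$-tie twice in the same direction. Close up the part between these two crossings along that $m$-tie, tilting the closing segment slightly. This gives a train loop in $V$.

Put the loop in general position and resolve each double point in the way that keeps both strands transverse to the ties. Pick one of the resulting embedded train loops and, if it bounds a M\"obius band, replace it by the core. By (c) we obtain a train loop $\beta\subset V$ which is a curve.

If $\beta$ is two-sided, there is nothing left to do. Otherwise $|\beta|>m=2Kn$, by Lemma \ref{lem long} applied in $N_m$. By Lemma \ref{lem pigeon}, now applied in $N_n$, the loop $\beta$ crosses some $n$-tie three times. Lemma \ref{lem three} finishes the proof.
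\end{proof}

\section{Approximating by two-sided multicurves}\label{sec multi}

We now apply Proposition \ref{prop key} in several disjoint saturated sets at once.

\begin{prop}\label{prop multi}
The lamination $\lambda$ is a limit in $\ML(S)$ of weighted multicurves all of whose components are two-sided.
\end{prop}

The sets will be defined by frequencies. Let $v:N\to\BR^E$ be the function equal on the interior of $R_e$ to the basis vector of $e$; its values on the switches play no role. For $x\in N_n$ set
\[
F_n(x)=\frac1{2n}\int_{-n}^{n}v(c(t))\,dt,
\]
where $c$ is any train path in $N_n$, for instance a regular leaf, with $c(0)$ on the $n$-tie of $x$. By Lemma \ref{lem travel} and the symmetry of $[-n,n]$, the choice of $c$ does not matter. The function $F_n$ is constant on $n$-ties and continuous along regular leaves, so it is continuous. If $\alpha$ is a train loop in $N_n$, of any length, we can compute $F_n$ along $\alpha$ with the periodic parametrization of $\alpha$ itself. This gives
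\begin{equation}\label{eq average}
\int_0^{|\alpha|}F_n(\alpha(s))\,ds
=\frac1{2n}\int_{-n}^n\int_0^{|\alpha|}v(\alpha(s+t))\,ds\,dt=\omega_\alpha .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop multi}]
Consider the pairs formed by a point on a regular leaf and a horizontal direction at that point. The flow along the leaves preserves area on this two-sheeted space, and the integral of $v$ over it is $2\omega$. By Birkhoff's ergodic theorem, the \emph{frequency}
\[
f(c)=\lim_{T\to\infty}\frac1T\int_0^Tv(c(t))\,dt
\]
exists for almost every initial condition of the leaf $c$, and its integral is also $2\omega$. Hence $\omega$ lies in the closed convex cone spanned by the frequencies of regular leaves. By (a), it is enough to approximate every vector
\[
\sum_{j=1}^r a_jf_j,\qquad\text{with } a_j>0\text{ and } f_j=f(c_j)\text{ pairwise distinct},
\]
by weight vectors of two-sided weighted multicurves made of train loops.

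Let $\epsilon>0$ be so small that the open $\epsilon$-balls about the $f_j$ are disjoint. For every $n$, the sets
\[
U_j=\{x\in N_n:\Vert F_n(x)-f_j\Vert<\epsilon\}
\]
are $n$-saturated and pairwise disjoint. Since $\int_0^Tv(c_j(t))\,dt=Tf_j+o(T)$, we have
\[
F_n(c_j(s))=\frac1{2n}\left(\int_0^{s+n}v(c_j(t))\,dt-\int_0^{s-n}v(c_j(t))\,dt\right)=f_j+o(1)
\]
as $n\to\infty$, uniformly for $n\le s\le(5K^2+1)n$. So for large $n$ each $U_j$ contains a segment of $c_j$ of length $5K^2n$.

By Proposition \ref{prop key}, each $U_j$ contains a train loop $\alpha_j$ which is a two-sided curve. These curves are disjoint because the $U_j$ are. By \eqref{eq average}, the vector $\omega_{\alpha_j}/|\alpha_j|$ is an average of values of $F_n$ on $U_j$, so it is within $\epsilon$ of $f_j$. The weight vector of the multicurve $\sum_j\frac{a_j}{|\alpha_j|}\alpha_j$ is therefore within $\epsilon\sum a_j$ of $\sum a_jf_j$. Letting $\epsilon\to0$ concludes the proof.
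\end{proof}

\section{Density and minimality in $\PML$}\label{sec end}

What remains is a standard use of Dehn twists; compare \cite[Lemma 9.5]{Gen} and \cite[Section 2.2]{EGPS}. Only here do we need $S$ to be non-exceptional.

\begin{lem}\label{lem cross}
Let $S$ be non-exceptional, let $\gamma_1,\dots,\gamma_r$ be two-sided curves and let $\mu\in\ML(S)$ be non-zero. Some two-sided curve $\eta$ has positive intersection number with each of $\mu,\gamma_1,\dots,\gamma_r$.
\end{lem}

\begin{proof}
Let $\Delta$ be a maximal collection of disjoint one-sided simple closed geodesics, empty if $S$ is orientable. Cutting along $\Delta$ gives a connected orientable surface $Y$ with $\chi(Y)=\chi(S)$. Since $S$ is non-exceptional, $Y$ is not a pair of pants.

We can arrange that $\mu$ is not supported in $\Delta$. Indeed, suppose that a component $\delta$ of $\Delta$ is a leaf of $\mu$. An essential simple arc in $Y$ joining the two copies of a point of $\delta$ closes up to a one-sided curve, different from $\delta$ and crossing it once. Replace $\Delta$ by a maximal collection containing the corresponding geodesic.

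Like every orientable surface with $\chi<0$ other than the pair of pants, $Y$ is filled by two simple closed geodesics $\alpha$ and $\beta$ in its interior. They are two-sided curves in $S$. The components of $S\setminus(\alpha\cup\beta)$ are disks, peripheral annuli, and M\"obius bands around the components of $\Delta$. So every measured lamination not supported in $\Delta$ crosses $\alpha$ or $\beta$. This applies to each $\nu\in\{\mu,\gamma_1,\dots,\gamma_r\}$.

Take $\eta=D_\alpha^k(\beta)$ with $k$ large. If $\iota(\nu,\alpha)>0$, then $\iota(\nu,\eta)>0$ by \eqref{eq twist}. If $\iota(\nu,\alpha)=0$, then $D_\alpha$ fixes $\nu$ and $\iota(\nu,\eta)=\iota(\nu,\beta)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm density}]
Two-sided curves belong to $\PML^+(S)$. By Proposition \ref{prop multi}, it suffices to show that every weighted multicurve $\sum a_i\gamma_i$ with two-sided components is a projective limit of two-sided curves. Let $\eta$ be a two-sided curve crossing all the $\gamma_i$, as in Lemma \ref{lem cross}. For positive integers $n_i$ and $T=\prod D_{\gamma_i}^{n_i}$, the two-sided curves $T^k(\eta)$ converge projectively to $\sum n_i\,\iota(\eta,\gamma_i)\,\gamma_i$, by \eqref{eq twist}. For suitable $n_i$, this is projectively as close to $\sum a_i\gamma_i$ as we wish.
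\end{proof}

\begin{proof}[Proof of Theorem \ref{thm minimal}]
The set $\PML^+(S)$ is non-empty and invariant, and it is closed by Scharlemann's theorem. It suffices to show that it lies in every non-empty closed invariant set $X$. Let $[\mu]\in X$ and let $\gamma$ be a two-sided curve. By Lemma \ref{lem cross}, some two-sided curve $\eta$ crosses both $\mu$ and $\gamma$. By \eqref{eq twist}, twisting $\mu$ along $\eta$ shows that $[\eta]\in X$, and twisting $\eta$ along $\gamma$ then shows that $[\gamma]\in X$. So $X$ contains all two-sided curves and, by Theorem \ref{thm density}, all of $\PML^+(S)$.
\end{proof}

\end{document}
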